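\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}

\begin{document}
\title[Exact rates and tail conditions for rough volatility]{Exact rates and optimal tail conditions in the functional central limit theorem for rough volatility}
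\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Horvath, Jacquier, Muguruza and S{\o}jmark proved that random walk approximations of the log-price in a rough volatility model converge weakly when the innovations have moments of all orders. We determine how fast they converge and which tails are needed. For smooth Brownian-driven models with Hurst exponent $H\in(0,1)$ and correlation in $(-1,1)$, the $n$-step scheme can be coupled with its limit with uniform error $n^{-\min(rH,1/2)+\eps}$. Here $r=2$ for the original scheme, while for the moment-matched scheme $r$ is the order of the first non-Gaussian moment of the volatility innovations. In the rough Bergomi model this exponent is exact for every such law of the innovations. In particular, moment-matched binomial trees attain the Brownian exponent $1/2$ if and only if $H\geq 1/8$. We also prove weak convergence for general models under an optimal tail condition, and characterise the innovations for which the rough Bergomi scheme converges.
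\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

In rough volatility models~\cite{BFG16,GJR18} the variance of an asset is a functional of a fractional process whose Hurst exponent~$H$ is typically close to~$0.1$. Horvath, Jacquier, Muguruza and S{\o}jmark~\cite{HJMS} showed that the Brownian increments in such models may be replaced by iid innovations with moments of all orders: the resulting `rDonsker' log-price converges weakly in the Skorokhod space. This justifies simple simulation schemes and binomial trees. They left the speed of convergence open, pointing to the strong order~$H$ found by Neuenkirch and Shalaiko~\cite{NS16}.

Later work on rates has mostly treated Gaussian schemes and functions of the terminal value. Bayer, Hall and Tempone~\cite{BHT} obtained the weak order $H+\frac12$ for linear volatility, and Bayer, Fukasawa and Nakahara~\cite{BFN} the order~$2H$ for nonlinear volatility. For exact sampling of the volatility, Gassiat~\cite{Gassiat} discovered the order $(3H+\frac12)\wedge1$, which was extended by Friz, Salkeld and Wagenhofer~\cite{FSW}, by Bonesini, Jacquier and Pannier~\cite{BJP}, and to mean-reverting models by Alfonsi and Kebaier~\cite{AK}. The importance of matching the variance when the kernel is discretised is discussed in~\cite{AK,Gassiat,HJMS}. Hager, Horst, Wagenhofer and Xu~\cite{HHWX} obtained weak error rates for a Poisson-driven approximation. As for tails, the exponent~$1/H$ is known to be critical for fractional partial sums; see Johansen and Nielsen~\cite{JN12}, and Ra\v{c}kauskas and Suquet~\cite{RS04} for the closely related H\"older invariance principle. We know of no rate on path space for the log-price with general innovations, and of no necessary and sufficient condition for its convergence.

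We provide both. Our main result is a strong approximation in the spirit of Koml\'os, Major and Tusn\'ady~\cite{KMT}, with exponent $\min(rH,\frac12)$. The integer $r\geq2$ is the order of the first cumulant of the fractional process that the scheme gets wrong. The log-price can thus be approximated at a rate well beyond~$n^{-H}$, and each additional matched moment gains a factor~$n^{-H}$, until the rate of Donsker's theorem is reached. The exponent is exact in the rough Bergomi model. We also show that, for $H<\frac12$, the convergence theorem of~\cite{HJMS} only needs one moment of order larger than~$1/H$. For rough Bergomi, the precise condition involves only the right tail and carries a logarithmic correction.

The coupling rests on some known ideas: cumulant expansions~\cite{Barbour}, the control of transport distances by integration by parts along a Gaussian interpolation~\cite{Bonis,LNP}, and the dyadic scales of~\cite{KMT}, which Davie~\cite{Davie} applied to Markovian equations. The difficulty here is that a single innovation moves the volatility by~$n^{-H}$ and affects all later returns. We deal with it by spreading the innovation over longer and longer windows while keeping its total effect on the price fixed.

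Section~\ref{sec:Models} describes the models and states the results. The rates are proved in several steps in Section~\ref{sec:Rates}, and the tail conditions in Section~\ref{sec:Tails}. Section~\ref{sec:Appl} gives applications to option prices and trees.

\vspace{0.3cm}
\textbf{Notations}: We write $\Cc^\lambda$ for the $\lambda$-H\"older functions on $[0,1]$, with $\Cc^0$ the continuous functions, and $\Dd$ for the c\`adl\`ag functions with Skorokhod's original metric~$d_\Dd$, so that $|y(1)-y'(1)|\leq d_\Dd(y,y')\leq\|y-y'\|_\infty$. Weak convergence is denoted by~$\Rightarrow$, and $t_k:=k/n$. The canonical basis of~$\RR^n$ is $(\delta_j)$, and $|\cdot|_p$ is the $\ell^p$ norm of the entries of a vector, matrix or tensor. Positive constants $c,C$ may change between lines. They may depend on the model, on the law of the innovations and on fixed parameters such as $\eps,A,p$, but never on~$n$.

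\section{Approximation of rough volatility models}\label{sec:Models}

\subsection{Kernels and volatility functionals}
Fix $H\in(0,1)$ and a kernel $g\in\Cc^2((0,1])$ with
\begin{equation}\label{eq:g}
|g^{(i)}(u)|\leq Cu^{H-1/2-i},\qquad i=0,1,2.
\end{equation}
Given Brownian motions $W,B$ with correlation $\rho\in[-1,1]$, the system studied in~\cite{HJMS} is
\begin{equation}\label{eq:System}
\begin{aligned}
\D X_t&=-\tfrac12V_t\,\D t+\sqrt{V_t}\,\D B_t,\quad X_0=0, &\qquad V&=\Phi(U),\\
\D Y_t&=b(Y_t)\,\D t+a(Y_t)\,\D W_t, &\qquad U_t&=\int_0^tg(t-s)\,\D Y_s.
\end{aligned}
\end{equation}

\begin{assumption}\label{ass:General}
The functions $a,b:\RR\to\RR$ are continuous with linear growth, and pathwise uniqueness holds for~$Y$. For some $\lambda\in[0,H)$, the map $\Phi:\Cc^\lambda\to\Cc^0$ is continuous, non-negative and non-anticipative.
\end{assumption}

Our rates concern the following subclass.

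\begin{assumption}\label{ass:Smooth}
We have $Y=W$, $|\rho|<1$, $g\geq0$ and $\Phi(y)(t)=\sigma(t,y(t))^2$. The function $\sigma>0$ is smooth in its second variable, and for every $i\geq0$ and some continuous non-decreasing function~$\varpi$,
\[
|\partial_v^i\sigma(t,v)|+\sigma(t,v)^{-1}\leq C_i\E^{C_i|v|},\qquad
|\sigma(t,v)-\sigma(s,v)|\leq C\E^{C|v|}|\varpi(t)-\varpi(s)|^{1/2}.
\]
\end{assumption}

\subsection{Examples}
\begin{example}\label{ex:rB}
By the rough Bergomi model~\cite{BFG16} we mean $Y=W$, $g(u)=u^{H-1/2}$ and
\[
\sigma(t,v)^2=v_0\exp\Big(\nu v-\frac{\nu^2t^{2H}}{4H}\Big),\qquad v_0,\nu>0.
\]
It satisfies Assumption~\ref{ass:General} with $\lambda=0$, and Assumption~\ref{ass:Smooth} when $|\rho|<1$. The same holds for its variants with a positive $\frac12$-H\"older forward variance curve, or with the Gamma and power-law kernels of~\cite{HJMS}.
\end{example}

\begin{example}\label{ex:Max}
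The model with $Y=W$, $g(u)=u^{H-1/2}$ and $\Phi(y)(t)=\int_0^t\max_{u\leq s}|y(u)|\,\D s$ satisfies Assumption~\ref{ass:General} with $\lambda=0$.
\end{example}

\subsection{The approximation schemes}
The innovations $Z_j=(\zeta_j,\xi_j)$ are iid and centred, with covariance matrix $\Sigma=\left(\begin{smallmatrix}1&\rho\\ \rho&1\end{smallmatrix}\right)$. Let $Y_n$ be the linear interpolation of the Euler scheme started at~$Y_0$ with increments $n^{-1}b(Y_n(t_{k-1}))+n^{-1/2}a(Y_n(t_{k-1}))\zeta_k$. The rDonsker scheme of~\cite{HJMS} is given by $U_n(t):=\int_0^tg(t-s)\,\D Y_n(s)$, $V_n:=\Phi(U_n)$ and
\begin{equation}\label{eq:Xn}
X_n(t):=\sum_{k=1}^{\lfloor nt\rfloor}\Big(\sqrt{\frac{V_n(t_{k-1})}{n}}\,\xi_k-\frac{V_n(t_{k-1})}{2n}\Big).
\end{equation}
Under Assumption~\ref{ass:Smooth}, only the values $U_n(t_{k-1})=\sum_{j<k}w_{k-j}\zeta_j$ matter. We then consider the three choices of weights used in~\cite{HJMS}, namely rDonsker, left-point and moment-matched:
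\[
\text{(R)}\ \ w_\ell=\sqrt n\int_{t_{\ell-1}}^{t_\ell}g(u)\,\D u,\qquad
\text{(L)}\ \ w_\ell=\frac{g(t_\ell)}{\sqrt n},\qquad
\text{(M)}\ \ w_\ell=\Big(\int_{t_{\ell-1}}^{t_\ell}g(u)^2\,\D u\Big)^{1/2}.
\]
For (R) and (L) set $r:=2$. For (M), let $r\geq3$ be the smallest integer such that $\EE[\zeta_1^r]$ differs from the standard Gaussian moment, with $r=\infty$ if $\zeta_1$ is Gaussian. Put
\[
\gamma:=\min\Big(rH,\frac12\Big).
\]

\begin{theorem}\label{thm:Main}
Suppose that Assumption~\ref{ass:Smooth} holds and that $Z_1$ has moments of all orders. Let $X_n$ be any of the schemes \textup{(R), (L), (M)}.
\begin{enumerate}
\item[(i)] For all $\eps,A>0$ there is $C>0$ such that, for each~$n$, $X_n$ and~$X$ can be constructed on one probability space with
\[
\PP\big(\|X_n-X\|_\infty>n^{-\gamma+\eps}\big)\leq Cn^{-A}.
\]
\item[(ii)] In the rough Bergomi model, the L\'evy--Prokhorov distance~$\pi_n$ between the laws of~$X_n$ and~$X$ on $(\Dd,d_\Dd)$ satisfies $\pi_n=n^{-\gamma+o(1)}$.
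\end{enumerate}
\end{theorem}

The higher moments of~$\xi_1$ and the mixed moments of $(\zeta_1,\xi_1)$ do not enter the exponent. In the next theorem, $Z_1$ is only assumed square integrable, and $\rho\in[-1,1]$ is arbitrary.

\begin{theorem}\label{thm:Tails}
Let $H<\frac12$ and let $X_n$ be the rDonsker scheme.
\begin{enumerate}
\item[(i)] Under Assumption~\ref{ass:General}, $X_n\Rightarrow X$ in~$\Dd$ as soon as
\begin{equation}\label{eq:Tail}
\PP(|\zeta_1|>u)=o\big(u^{-1/(H-\lambda)}\big),\qquad u\to\infty.
\end{equation}
\item[(ii)] In Example~\ref{ex:Max}, $X_n\Rightarrow X$ if and only if~\eqref{eq:Tail} holds with $\lambda=0$.
\item[(iii)] In the rough Bergomi model, $X_n\Rightarrow X$ if and only if
\begin{equation}\label{eq:TailrB}
\PP(\zeta_1>u)=o\big((u^{-1}\log u)^{1/H}\big),\qquad u\to\infty.
\end{equation}
\end{enumerate}
\end{theorem}

The functionals in~\cite{HJMS} are continuous on~$\Cc^\lambda$ for every $\lambda\in(0,1)$. Their main theorem therefore holds for $H<\frac12$ whenever $\EE|\zeta_1|^p<\infty$ for a single $p>1/H$. For $H>\frac12$ finite variance suffices, as we note in Section~\ref{sec:Suff}.

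\begin{remark}
We do not prove rates for $|\rho|=1$ or for a general diffusion~$Y$, and we do not identify the factor~$n^{o(1)}$. The coupling in Theorem~\ref{thm:Main} concerns the prices only and need not be adapted, so it does not conflict with the strong order barrier of~\cite{NS16}.
\end{remark}

\section{Strong approximation of the log-price}\label{sec:Rates}

Assumption~\ref{ass:Smooth} is in force throughout this section, and $n$ is large. Replacing $H$ by $H\wedge\frac14$ preserves both~\eqref{eq:g} and~$\gamma$, so we assume $H\leq\frac14$.

\subsection{Discrete models and martingale estimates}
Let $K$ and $J$ be strictly lower triangular $n\times n$ matrices. We call $K$ \emph{admissible} and $J$ \emph{small} if, whenever $\ell:=k-j\geq1$,
\begin{equation}\label{eq:K}
|K_{kj}|\leq Cn^{-H}\ell^{H-1/2},\qquad |K_{kj}-K_{k,j+1}|\leq Cn^{-H}\ell^{H-3/2},\qquad |J_{kj}|\leq Cn^{-H}\ell^{H-3/2}.
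\end{equation}
The rows and columns of~$K$ are then bounded in~$\ell^2$, and those of~$J$ in~$\ell^1$.

We identify a discrete path with its vector of increments $x\in\RR^n$, and write $S_tx:=x_1+\dots+x_t$ and $\|x\|_*:=\max_{t\leq n}|S_tx|$. With $\sigma_k:=\sigma(t_{k-1},\cdot)$, let $f:\RR^n\times\RR^n\to\RR^n$ act coordinatewise through
\[
f_k(v,\xi):=n^{-1/2}\sigma_k(v)\xi-(2n)^{-1}\sigma_k(v)^2.
\]
The \emph{model} with matrix~$K$ and innovations $(\zeta,\xi)\in\RR^{2n}$ is $x(\zeta,\xi):=f(U,\xi)$, where in this section $U:=K\zeta$. The schemes of Theorem~\ref{thm:Main} correspond to $K_{kj}=w_{k-j}$.

Until the end of Section~\ref{sec:Spread}, $K$ is admissible, and $(\zeta,\xi)$ stands for the coordinates of
\begin{equation}\label{eq:Ztheta}
Z^\theta:=\sqrt{1-\theta}\,\widehat Z+\sqrt\theta\,G,\qquad\theta\in[0,1].
\end{equation}
Here the $G_j$ are iid $\Nn(0,\Sigma)$. The $\widehat Z_j$ are iid, independent of~$G$, centred with covariance~$\Sigma$, bounded by~$Cn^H$, and each of their moments is bounded uniformly in~$n$. The non-Gaussian summands of~$U_k$ are then bounded and the variance of~$U_k$ is bounded. Hence every exponential moment of~$|U_k|$ is bounded uniformly in $k,n,\theta$.

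For a smooth function~$R$ on~$\RR^{2n}$ with values in a Euclidean space, write $R=\Oo(c)$ if
\[
\big\|\,|D^iR(Z^\theta)|_2\big\|_{L^p}\leq C_{i,p}\,c\qquad\text{for all }i\geq0,\ p\geq2.
\]
These bounds multiply under products, and a vector with entries $\Oo(c_k)$ is $\Oo(|c|_2)$. The variables $\xi_k$, $\sigma_k^{(i)}(U_k)$ and $1/\sigma_k(U_k)$ are $\Oo(1)$. The symbols $\phi_k,\phi_k'$ stand for $\sqrt n\,\partial_v^if_k(U_k,\xi_k)$, where the order~$i$ does not depend on~$k$ but may vary from one formula to another.

\begin{lemma}\label{lem:Mart}
\textup{(a)} If $R_k=\Oo(c_k)$ depends only on the first $k-1$ innovations, then $\sum_kR_k\phi_k=\Oo(|c|_2)$.

\textup{(b)} For a deterministic matrix~$M$, we have $\sum_{k,k'}M_{kk'}\phi_k\phi'_{k'}=\Oo\big(|M|_2+\sum_k|M_{kk}|\big)$.
\end{lemma}
\begin{proof}
Since $\phi_k=\sigma_k^{(i)}(U_k)\xi_k+\Oo(n^{-1/2})$ and $n^{-1/2}|c|_1\leq|c|_2$, it suffices in~(a) to consider $\sum_kR_k\xi_k$. Its $i$-th derivative is $\sum_kD^iR_k\,\xi_k$ plus $i$ transposes of $\sum_kD^{i-1}R_k\otimes D\xi_k$. The first sum is a martingale, controlled by Burkholder's inequality in Hilbert spaces. The terms of the second are pointwise orthogonal. For~(b), bound the diagonal termwise and apply~(a) twice to each of the sums over $k'<k$ and $k<k'$.
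\end{proof}

\subsection{Smoothing and couplings}
Two random vectors $x,x'$, depending on~$n$, are \emph{$c$-close} if for all $\eps,A>0$ they admit a coupling with $\PP(\|x-x'\|_*>Cn^\eps c)\leq Cn^{-A}$. Couplings can be glued, so such errors add up. By Markov's inequality, $x$ and~$x'$ are $c$-close if $\max_t\|S_t(x-x')\|_{L^p}\leq C_pc$ for all~$p$.

Fix $\eps\in(0,H]$, and let $h:=n^{-1/2+\eps}$ and $L:=\lceil\log_2n\rceil$. To each dyadic subinterval~$I$ of $\{1,\dots,2^L\}$ attach a standard Gaussian~$\Nn_I$, independent of everything else. Define $\Gamma\in\RR^n$ by
\[
S_t\Gamma:=h\sum_{I\ni t}\Nn_I.
\]
Singletons are dyadic, so $\Gamma$ has a density. Also $\PP(\|\Gamma\|_*>hn^\eps)\leq Cn^{-A}$ for every~$A$. Partition $\{k,\dots,2^L\}$ into at most $L+1$ dyadic intervals, let $\Lambda\delta_k$ be the indicator vector of this family, and extend~$\Lambda$ linearly. Then $|\Lambda\delta_k|_2^2\leq L+1$, and shifting $(\Nn_I)$ by $\Lambda w/h$ shifts $\Gamma$ by~$w$. For bounded measurable~$F$, the function $\Fb(x):=\EE[F(x+\Gamma)]$ is therefore smooth, and
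\begin{equation}\label{eq:Wick}
D^q\Fb(x)[w_1,\dots,w_q]=\EE\big[F(x+\Gamma)\,\mathcal H\big],\qquad\|\mathcal H\|_{L^p}\leq C\prod_{i=1}^q\frac{|\Lambda w_i|_2}{h},
\end{equation}
where $\mathcal H$ is the Wick product of the Gaussian variables $\langle\Lambda w_i,\Nn\rangle/h$. When $F$ is Lipschitz, $D\Fb=\overline{DF}$, so that~\eqref{eq:Wick} also applies to~$DF$.

\begin{definition}
Let $x$ be a random vector independent of~$\Gamma$. A linear functional~$T$ on bounded Lipschitz functions has \emph{speed}~$c$ at~$x$ if $T(F)=\EE\big[DF(x+\Gamma)[\Upsilon]\big]$ for a random vector~$\Upsilon$, not depending on~$F$, such that $\max_t\|S_t\Upsilon\|_{L^p}\leq C_pc$ for all $p\geq2$.
\end{definition}

By Minkowski's inequality, speeds can be added and integrated.

\begin{lemma}\label{lem:Coupling}
Let $(x_s)_{s\in[s_0,1]}$ be a continuous random path in~$\RR^n$, independent of~$\Gamma$, continuously differentiable on $(s_0,1)$, with derivative locally dominated by an integrable variable. Let $c(s)>0$ be continuous on $(s_0,1)$ with $\overline c:=\int_{s_0}^1c(s)\,\D s\leq Cn$. Suppose that, for all $\eps\in(0,H]$ and $A>0$, there are functionals~$T_s$ with speed~$c(s)$ at~$x_s$, uniformly in~$s$, such that
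\[
\Big|\frac{\D}{\D s}\EE[\Fb(x_s)]-T_s(F)\Big|\leq Cn^{-A}(1-s)^{-1/2}\|F\|_\infty.
\]
Then $x_{s_0}$ and $x_1$ are $(n^{-1/2}+\overline c)$-close.
\end{lemma}
\begin{proof}
Take a smooth non-increasing~$\chi$, equal to~$1$ on $(-\infty,0]$ and to~$0$ on $[1,\infty)$. For a closed set~$\mathcal A$, let $F_u(x):=\chi\big((\operatorname{dist}(x,\mathcal A)-u)/h\big)$, with the distance taken in $\|\cdot\|_*$. Almost everywhere, $|DF_u[w]|\leq\|w\|_*\,\partial_uF_u$ and $0\leq\partial_uF_u\leq C/h$. With $u(s):=n^\eps\int_{s_0}^sc$, we obtain
\[
\frac{\D}{\D s}\EE\big[F_{u(s)}(x_s+\Gamma)\big]\geq-\frac Ch\,\EE\big[(\|\Upsilon_s\|_*-n^\eps c(s))^+\big]-Cn^{-A}(1-s)^{-1/2}.
\]
The expectation on the right is at most $C_p\,c(s)n^{1-\eps(p-1)}$. Taking $p$ large and integrating gives
\[
\PP(x_{s_0}+\Gamma\in\mathcal A)\leq\PP\big(\operatorname{dist}(x_1+\Gamma,\mathcal A)\leq n^\eps\overline c+h\big)+Cn^{-A}
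\]
for all closed~$\mathcal A$. By Strassen's theorem~\cite{Strassen}, these inequalities imply that $x_{s_0}+\Gamma$ and $x_1+\Gamma$ can be coupled within $n^\eps\overline c+h$ outside an event of probability~$Cn^{-A}$. Removing~$\Gamma$ on both sides costs $2hn^\eps$, and $\eps$ is arbitrary.
\end{proof}

\subsection{Spreading an innovation over dyadic scales}\label{sec:Spread}
Let $J$ be small and write $x=x(Z^\theta)$. For $z\in\RR^3$, consider the perturbation at site~$j$,
\[
x^j(z):=f\big(U+z_1K\delta_j+z_3J\delta_j,\ \xi+z_2\delta_j\big).
\]
Thus $z_1,z_2$ move the $j$-th innovation, and $z_3$ will serve to move the $j$-th column of~$K$. Below, $\partial^\alpha$ denotes the derivative in~$z$ at $z=0$, for a multi-index~$\alpha$. For $\alpha\neq0$, set $P^\alpha_{kj}:=K_{kj}^{\alpha_1}J_{kj}^{\alpha_3}$ if $\alpha_2=0$, and $P^\alpha:=0$ otherwise. Since $f$ is affine in~$\xi$ and $K_{jj}=J_{jj}=0$,
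\begin{equation}\label{eq:dx}
\sqrt n\,\partial^\alpha x^j=
\begin{cases}
\sigma_j(U_j)\delta_j,&\alpha=(0,1,0),\\
(P^\alpha_{kj}\phi_k)_{k\leq n},&\text{otherwise.}
\end{cases}
\end{equation}
Define
\[
T_\mu(F):=\sum_{j=1}^n\EE\big[\partial^\mu\big(\Fb(x^j)\big)\big],\qquad
\Delta_\mu:=\Big(\frac1n\sum_k\Big(\sum_jP^\mu_{kj}\Big)^2\Big)^{1/2}.
\]
The following estimate is the heart of the proof.

\begin{proposition}\label{prop:Key}
Let $\theta\in[\frac1n,1]$. Suppose that either $\mu_3=0$ and $|\mu|\geq3$, or $\mu\in\{(1,0,1),(0,1,1)\}$. Then $T_\mu$ has speed $\theta^{-1}(n^{-1/2}+\Delta_\mu)\log n$ at~$x$.
\end{proposition}

\begin{proof}
\emph{Step 1: a path of perturbations.}
For $\tau\in[-1,L+1]$, define $e=e^j(\tau)\in\RR^n$ by linear interpolation between
\[
e(-1)=\delta_j,\qquad e(i)=2^{-i}\sum_{j\leq k<j+2^i,\ k\leq n}\delta_k\quad(0\leq i\leq L),\qquad e(L+1)=0.
\]
Let $\tau^\pm:=\max(\pm\tau,0)$ and $m:=2^{\lfloor\tau^+\rfloor}<2n$. A dot denotes the derivative at a non-integer~$\tau$. Set
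\[
v(z):=z_1Ke+\tau^-z_3J\delta_j,\qquad s(z):=S_n\big(x^j(z)-f(U+v(z),\xi)\big),
\]
\[
y(z):=f(U+v(z),\xi)+s(z)e.
\]
We add a superscript~$j$ to these objects when needed. We have $y(z)=x^j(z)$ at $\tau=-1$, $y(z)=x$ at $\tau=L+1$, and $y(0)=x$ for every~$\tau$. Leibniz's rule therefore gives
\[
T_\mu(F)=-\sum_{\alpha+\beta=\mu,\ \beta\neq0}\binom\mu\alpha\int_{-1}^{L+1}\sum_j\EE\Big[\partial^\alpha\big(D\Fb(y^j)\big)\big[\partial^\beta\dot y^j\big]\Big]\D\tau.
\]
The term $\alpha=0$ equals $\EE\big[D\Fb(x)[\sum_j\partial^\mu x^j]\big]$, which has speed~$\Delta_\mu$ by~\eqref{eq:dx} and Lemma~\ref{lem:Mart}(a). We now fix $\tau$ and $\alpha,\beta\neq0$, and show that the sum over~$j$ has speed $\theta^{-1}(n^{-1/2}+\Delta_\mu)$.

\emph{Step 2: localisation.}
The vectors $e,\dot e$ are supported in $[j,j+2m)$, with entries bounded by~$1/m$. If $j+2m\leq n$, their entries add up to~$1$ and~$0$ respectively. The coefficients of the linear forms $v_k(z)$ and $\dot v_k(z)$ vanish for $k\leq j$. For $k>j$ they are bounded, respectively, by
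\begin{equation}\label{eq:v}
Cn^{-H}(k-j+m)^{H-1/2}\qquad\text{and}\qquad Cn^{-H}m\,(k-j+m)^{H-3/2}.
\end{equation}
This follows by averaging~\eqref{eq:K}; for the second bound with $k-j>4m$, write $(K\dot e)_k=\sum_i(K_{ki}-K_{kj})\dot e_i$. In particular, the coefficient vectors of~$v$ have $\ell^2$ norm at most~$C$ and $\ell^\infty$ norm at most~$Cm^{-1/2}$.

Fix $t\leq n$. Differentiating the definitions of $s$ and~$y$, we find
\[
S_t\dot y=\sum_k\partial_vf_k(U_k+v_k,\xi_k)\,\dot v_k\,(\one_{k\leq t}-S_te)+s\,S_t\dot e.
\]
Introduce the weights
\begin{equation}\label{eq:omega}
\omega_j:=\one_{j\leq t}\big(\one_{t<j+2m}+n^{-H}m(t-j+m)^{H-1}\big),\qquad\text{so that}\quad\omega_j\leq C,\quad\sum_j\omega_j\leq Cm.
\end{equation}
We have $|S_t\dot e|\leq\omega_j$, while $S_te=0$ for $t<j$ and $S_te=1$ for $t\geq j+2m$. By~\eqref{eq:v}, the coefficient vectors of $\big(\dot v_k(\one_{k\leq t}-S_te)\big)_k$ thus have $\ell^2$ norm at most~$C\omega_j$ and $\ell^\infty$ norm at most~$Cm^{-1/2}\omega_j$.

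For a multi-index $\iota\neq0$, put $A_j^\iota:=\sqrt n\,S_n\partial^\iota x^j$. The preceding bounds show that
\begin{equation}\label{eq:Decomp}
\sqrt n\,\partial^\iota s=A_j^\iota+E_j^\iota,\qquad\sqrt n\,S_t\partial^\iota\dot y=A_j^\iota\,S_t\dot e+\omega_jE_j^\iota.
\end{equation}
Here each occurrence of $E_j^\iota$ denotes a sum $\sum_kN_{kj}\phi_k$ with deterministic coefficients such that
\begin{equation}\label{eq:N}
|N_{\cdot j}|_2\leq Cm^{-(|\iota|-1)/2},\qquad|N_{\cdot j}|_\infty\leq Cm^{-1/2}.
\end{equation}
By Lemma~\ref{lem:Mart}(a), $A_j^\iota$ and $E_j^\iota$ are $\Oo(1)$. Applying that lemma also with the vector coefficients~$\Lambda\delta_k$, we get
\begin{equation}\label{eq:Sizes}
S_t\partial^\iota\dot y=\Oo(n^{-1/2}\omega_j),\qquad\Lambda\partial^\iota y=\Oo\big(n^{-1/2}\sqrt{\log n}\big).
\end{equation}

\emph{Step 3: fine scales, $m\leq1/\theta$.}
By Fa\`a di Bruno's formula, \eqref{eq:Wick} and~\eqref{eq:Sizes}, $\partial^\alpha(D\Fb(y^j))$ is the expectation over~$(\Nn_I)$ of $DF(x+\Gamma)\mathcal H_j$, with $\|\mathcal H_j\|_{L^p}\leq C$. Taking $\Upsilon=\sum_j\mathcal H_j\partial^\beta\dot y^j$ gives the speed $n^{-1/2}\sum_j\omega_j\leq Cn^{-1/2}/\theta$.

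\emph{Step 4: coarse scales, $m>1/\theta$.}
Now $\tau>0$, and the perturbation is an exact shift of the innovations:
\[
y(z)=x\big(Z^\theta+\eta(z)\big),\qquad\eta(z):=\Big(z_1e,\ \Big(\frac{\sqrt n\,s(z)\,e_i}{\sigma_i(U_i+z_1(Ke)_i)}\Big)_{i\leq n}\Big).
\]
Each $\partial^\iota\eta$ is $\Oo(|e|_2)$, hence $\Oo(m^{-1/2})$. By Fa\`a di Bruno's formula, $\partial^\alpha(D\Fb(y))$ is a finite sum of terms $D^q(D\Fb\circ x)(Z^\theta)[\partial^{\iota_1}\eta,\dots,\partial^{\iota_q}\eta]$, with non-zero multi-indices $\iota_1+\dots+\iota_q=\alpha$.

We integrate by parts in~$G$, conditionally on~$\widehat Z$; this is possible because $\Sigma$ is invertible. For a smooth function~$\psi$ and a smooth field~$R$ of $q$-tensors, with derivatives of at most exponential growth,
\[
\EE\langle D^q\psi,R\rangle=\theta^{-q/2}\,\EE\big[\psi\operatorname{div}^qR\big],\qquad\|\operatorname{div}^qR\|_{L^p}\leq C\sum_{i\leq q}\big\|\,|D^iR|_2\big\|_{L^p}.
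\]
Here $\operatorname{div}^q$ is the iterated Gaussian divergence, and the bound is Meyer's inequality, whose constant does not depend on the dimension~\cite[Theorem 2.5.5]{NP12}. We apply this with $\psi$ equal to each coordinate of $D\Fb\circ x$. As $\operatorname{div}^q$ is linear, it commutes with~$S_t$. A term therefore has speed $\theta^{-q/2}c$ whenever, uniformly in~$t$,
\[
R:=\sum_j\big(S_t\partial^\beta\dot y^j\big)\,\partial^{\iota_1}\eta^j\otimes\dots\otimes\partial^{\iota_q}\eta^j=\Oo(c).
\]
By~\eqref{eq:omega} and~\eqref{eq:Sizes} we may take $c=n^{-1/2}m^{1-q/2}$. For $q\geq2$ this gives the speed $n^{-1/2}m(m\theta)^{-q/2}\leq n^{-1/2}/\theta$. It remains to prove that $R=\Oo(n^{-1/2}+\Delta_\mu)$ when $q=1$.

\emph{Step 5: cancellation between sites.}
Fix $i\leq n$ and put
\[
c_j:=e^j_i\,S_t\dot e^j,\qquad d_j:=e^j_i\,\omega_j,\qquad\lambda_i^2:=\frac{|d|_1+\one_{|i-t|<2m}}{m}.
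\]
The numbers $e_i^j$ lie in $[0,1/m]$, and their sums over~$i$ and over~$j$ are at most one. Hence
\[
|c_j|\leq d_j,\qquad|d|_2+m^{-1/2}|d|_1\leq C\lambda_i,\qquad\sum_i\lambda_i^2\leq C.
\]
It suffices to show that the $\zeta_i$- and $\xi_i$-coordinates of $\sqrt nR$ are $\Oo\big(\lambda_i(1+\sqrt n\Delta_\mu)\big)$. By~\eqref{eq:Decomp}, they equal
\[
\one_{\alpha=(1,0,0)}\sum_j\big(c_jA_j^\beta+d_jE_j^\beta\big)\quad\text{and}\quad\frac1{\sigma_i(U_i)}\sum_j\big(c_jA_j^\beta+d_jE_j^\beta\big)\big(A_j^\alpha+E_j^\alpha+\Oo(m^{-1/2})\big).
\]
The last error collects the terms in which a derivative falls on the denominator of~$\eta$.

Call $\iota$ \emph{singular} if $|\iota|\geq2$ or $\iota=(0,0,1)$. By the assumption on~$\mu$, at least one of $\alpha,\beta$ is singular. Choose one and denote it by~$\iota$. Then $E_j^\iota=\Oo(m^{-1/2})$: this follows from~\eqref{eq:N} if $|\iota|\geq2$, and $E_j^{(0,0,1)}=0$ because $\tau>0$. All terms containing a factor $\Oo(m^{-1/2})$ contribute $\Oo(m^{-1/2}|d|_1)$, hence $\Oo(\lambda_i)$.

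Next, $A_j^\iota=\sum_kP^\iota_{kj}\phi_k$, and the matrix $(|P^\iota_{kj}|)$ has bounded row and column sums. Its operator norm on~$\ell^2$ is thus bounded, by Schur's test. Three kinds of sums remain.

(1) \emph{The sums $\sum_jc_jA_j^\iota$ and $\sum_jc_j\sigma_j(U_j)A_j^\iota$.} Summing over $j<k$ first, Lemma~\ref{lem:Mart}(a) shows that they are $\Oo(|c|_2)$, hence $\Oo(\lambda_i)$.

(2) \emph{Sums $\sum_jc'_jA_j^\iota E_j$ with $|c_j'|\leq d_j$}, where $E_j$ carries the other multi-index. Apply Lemma~\ref{lem:Mart}(b) with $M_{kk'}=\sum_jP^\iota_{kj}c'_jN_{k'j}$. By~\eqref{eq:N}, $|M|_2\leq C|d|_2$ and $\sum_k|M_{kk}|\leq Cm^{-1/2}|d|_1$. These sums are again $\Oo(\lambda_i)$.

(3) \emph{The sum $\sum_jc_jA_j^\alpha A_j^\beta$ with $\mu_2=0$.} (If $\mu_2>0$, this sum vanishes or is of the first kind.) Apply Lemma~\ref{lem:Mart}(b) with $M_{kk'}=\sum_jP^\alpha_{kj}c_jP^\beta_{k'j}$. As before, $|M|_2\leq C|c|_2$. On the diagonal $M_{kk}=\sum_jc_jP^\mu_{kj}$, so the Cauchy--Schwarz inequality gives
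\[
\sum_k|M_{kk}|\leq|c|_2\sqrt n\,\Delta_\mu+\sum_{j<k}|c_j-c_k|\,|P^\mu_{kj}|.
\]
The last sum vanishes unless $|i-t|<2m$. As a function of~$j$, $e_i^j$ has supremum and total variation at most~$C/m$, and $S_t\dot e^j$ has supremum and total variation at most~$C$. Since also $|c|_1\leq C$,
\[
\sum_{k>\ell}|c_{k-\ell}-c_k|\leq C\min(1,\ell/m)\leq C\sqrt{\ell/m}.
\]
Moreover $|P^\mu_{k,k-\ell}|\leq C(\ell/n)^{2H}\ell^{-3/2}$ by~\eqref{eq:K}. The last sum is therefore at most
\[
C\,\one_{|i-t|<2m}\,m^{-1/2}\sum_{\ell\leq n}n^{-2H}\ell^{2H-1}\leq C\lambda_i,
\]
which completes the proof.
\end{proof}

\subsection{Changing the innovations and the kernel}
We first replace the original innovations~$Z$ by Gaussian ones.

\begin{proposition}\label{prop:Innov}
Let $K$ be admissible and $3\leq r\leq\infty$. Suppose that $Z_1$ has moments of all orders, and that the cumulants of its first coordinate of orders $3\leq i<r$ vanish. Then $x(Z)$ and $x(G)$ are $n^{-\min(rH,1/2)}$-close.
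\end{proposition}
\begin{proof}
Each moment of $Z_j\one_{|Z_j|\leq n^H}$ differs from that of~$Z_j$ by less than any power of~$n$. An affine map, equally close to the identity, turns this variable into a centred variable~$\widehat Z_j$ with covariance~$\Sigma$, as required in~\eqref{eq:Ztheta}. Outside an event of probability~$Cn^{-A}$ we have $|Z_j|\leq n^H$ and $|Z_j-\widehat Z_j|\leq Cn^{-3}$ for all~$j$. By the exponential moments of~$U_k$, $x(Z)$ and $x(\widehat Z)$ are then $n^{-1}$-close.

Between $\theta=0$ and $\theta=1/n$, each $U_k$ and each~$\xi_k$ changes by at most $Cn^{-1/2}$ in~$L^p$. By Burkholder's inequality, $x(\widehat Z)$ and $x(Z^{1/n})$ are $n^{-1/2}$-close.

Now let $\theta\in(\frac1n,1)$ and $q\geq3$. Denote the joint cumulants of~$\widehat Z_1$ by $\kappa_\mu$, $\mu=(\mu_1,\mu_2,0)$, and put $c_\mu:=\frac{|\mu|\kappa_\mu}{2\mu!}(1-\theta)^{|\mu|/2-1}$. We claim that
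\begin{equation}\label{eq:Cumulant}
\Big|\frac{\D}{\D\theta}\EE\big[\Fb(x(Z^\theta))\big]+\sum_{3\leq|\mu|\leq q}c_\mu T_\mu(F)\Big|\leq C(1-\theta)^{-1/2}n^{1-\eps(q+1)/2}\|F\|_\infty.
\end{equation}
For a smooth function~$\psi$ on~$\RR^2$, with partial derivatives~$\psi^{(\mu)}$, consider
\[
\mathcal L\psi:=\EE\Big[-\frac{\widehat Z_j\cdot\nabla\psi(Z_j^\theta)}{2\sqrt{1-\theta}}+\frac12\operatorname{tr}\big(\Sigma\nabla^2\psi(Z_j^\theta)\big)+\sum_{3\leq|\mu|\leq q}c_\mu\psi^{(\mu)}(Z_j^\theta)\Big].
\]
The first two terms add up to $\frac{\D}{\D\theta}\EE[\psi(Z_j^\theta)]$. The covariance of~$Z_j^\theta$ is constant, and its higher cumulants are $(1-\theta)^{|\mu|/2}\kappa_\mu$. Differentiating its moment generating function in~$\theta$ and comparing coefficients shows that $\mathcal L$ vanishes on polynomials of degree at most~$q$. Subtracting from~$\psi$ its Taylor polynomial at zero, we obtain
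\[
|\mathcal L\psi|\leq C(1-\theta)^{-1/2}\int_0^1\big\|\nabla^{q+1}\psi(uZ_j^\theta)\big\|_{L^2}\D u.
\]
Apply this to $\Fb\circ x$ as a function of the $j$-th innovation, conditionally on the others. Lemma~\ref{lem:Mart} remains valid when that innovation is multiplied by $u\in[0,1]$. As $|P^\alpha_{\cdot j}|_2\leq Cn^{-H(|\alpha|-1)}$ and $\eps\leq H$, it gives $h^{-1}\Lambda\partial^\alpha x^j=\Oo(n^{-\eps|\alpha|/2})$. By Fa\`a di Bruno's formula and~\eqref{eq:Wick}, the unconditional $L^2$ norm of $\nabla^{q+1}\psi(uZ_j^\theta)$ is at most $Cn^{-\eps(q+1)/2}\|F\|_\infty$. Summing over~$j$ proves~\eqref{eq:Cumulant}.

Recall that $\Delta_\mu=0$ if $\mu_2>0$. For $\mu=(i,0,0)$ with $i\geq3$,
\begin{equation}\label{eq:RowPower}
\Delta_\mu\leq\max_k\sum_j|K_{kj}|^i\leq C\sum_{\ell\leq n}(\ell/n)^{iH}\ell^{-3/2}\leq Cn^{-\min(iH,1/2)}\log n,
\end{equation}
and $|\kappa_\mu|\leq C/n$ if $i<r$. By Proposition~\ref{prop:Key}, the sum in~\eqref{eq:Cumulant} has speed $\theta^{-1}n^{-\min(rH,1/2)}(\log n)^2$. Since $q$ can be taken arbitrarily large, Lemma~\ref{lem:Coupling} applies on $[\frac1n,1]$ and concludes the proof.
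\end{proof}

For Gaussian innovations, a small change of the matrix matters only through the variances of the~$U_k$.

\begin{proposition}\label{prop:Kernel}
Let $K^0,K^1$ be admissible with non-negative entries, and let $K^1-K^0$ be small. The two models with innovations~$G$ are $(n^{-1/2}+\Delta)$-close, where
\[
\Delta^2:=\frac1n\sum_k\big(|K^1_{k\cdot}|_2^2-|K^0_{k\cdot}|_2^2\big)^2.
\]
\end{proposition}
\begin{proof}
Let $b_k:=|K^1_{k\cdot}-K^0_{k\cdot}|_2\leq Cn^{-H}$. Define $K^s$ as $(1-s)K^0+sK^1$, except on the subdiagonal, where
\[
K^s_{k,k-1}:=\Big(\big((1-s)K^0_{k,k-1}+sK^1_{k,k-1}\big)^2+s(1-s)b_k^2\Big)^{1/2}.
\]
This path joins $K^0$ to~$K^1$, and $|K^s_{k\cdot}|_2^2=(1-s)|K^0_{k\cdot}|_2^2+s|K^1_{k\cdot}|_2^2$. Uniformly in~$s$, the matrix $K^s$ is admissible and $J:=\sqrt{s(1-s)}\,\partial_sK^s$ is small. For the pair $(K^s,J)$, differentiating the last identity gives $\Delta_{(1,0,1)}\leq\Delta$.

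Let $x_s$ be the model with matrix~$K^s$ and innovations $(\zeta,\xi)=G$. Gaussian integration by parts yields
\[
\sqrt{s(1-s)}\,\frac{\D}{\D s}\EE[\Fb(x_s)]=\sum_j\EE\big[\zeta_j\,\partial^{(0,0,1)}\big(\Fb(x^j)\big)\big]=T_{(1,0,1)}(F)+\rho\,T_{(0,1,1)}(F).
\]
Since $(s(1-s))^{-1/2}$ is integrable, the claim follows from Proposition~\ref{prop:Key} with $\theta=1$ and Lemma~\ref{lem:Coupling}.
\end{proof}

\subsection{Passing to the limit and proof of Theorem~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Main}\textup{(i)}]
For each scheme, $0\leq w_1\leq Cn^{-H}$, and for $\ell\geq2$ we have $w_\ell=n^{-1/2}g(t^*)$ with $t^*\in[t_{\ell-1},t_\ell]$. By~\eqref{eq:g}, the three matrices are admissible and their differences are small. Proposition~\ref{prop:Innov}, used with $r=3$ for (R) and~(L), reduces the claim to Gaussian innovations. The squared row norms of the three matrices differ by at most $Cn^{-2H}\sum_\ell\ell^{2H-2}\leq Cn^{-2H}$. By Proposition~\ref{prop:Kernel}, (R) and~(L) are thus $n^{-2H}$-close to~(M). It remains to treat the Gaussian scheme~(M), with exponent~$\frac12$.

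We compare its $n$-step and $2n$-step versions. On the fine grid, let $K^1$ be the matrix of the $2n$-step scheme, and let
\[
K^0_{kj}:=2^{-1/2}w_{\lceil k/2\rceil-\lceil j/2\rceil},
\]
where $w$ denotes the $n$-step weights and $w_\ell:=0$ for $\ell\leq0$. By~\eqref{eq:g} again, $K^1-K^0$ is small, so $K^0$ is admissible. The difference $|K^1_{k\cdot}|_2^2-|K^0_{k\cdot}|_2^2$ is zero for odd~$k$, and is the integral of~$g^2$ over $[\frac{k-2}{2n},\frac{k-1}{2n}]$ for even~$k$. These numbers have a bounded sum, whence $\Delta\leq Cn^{-1/2}$, and the two models are $n^{-1/2}$-close.

At the coarse grid points, the model with matrix~$K^0$ is the $n$-step scheme driven by $(G_{2i-1}+G_{2i})/\sqrt2$, except that the time argument of~$\sigma$ is updated twice as often. By Assumption~\ref{ass:Smooth} and Burkholder's inequality, this changes each value by at most $Cn^{-1/2}$ in~$L^p$. A single increment obeys the same bound. Hence there are couplings with
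\[
\PP\big(\|X_n-X_{2n}\|_\infty>Cn^{-1/2+\eps}\big)\leq Cn^{-A}.
\]
Glue these couplings along $n,2n,4n,\dots$ By the Borel--Cantelli lemma, $X_{2^in}$ converges uniformly almost surely. The limit is within $Cn^{-1/2+\eps}$ of~$X_n$ outside an event of probability~$Cn^{-A}$.

To identify its law, drive the $N$-step scheme by the normalised increments of $(W,B)$. The step kernel with values $\sqrt Nw_\ell$ converges to~$g$ in $L^2[0,1]$, so It\^o's isometry and Assumption~\ref{ass:Smooth} give $X_N(t)\to X_t$ in~$L^2$ for each~$t$. The limit therefore has the finite-dimensional distributions, and hence the law, of~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}\textup{(ii)}]
The upper bound follows from~(i). With probability at least~$c$, the first jump of~$X_n$ exceeds $cn^{-1/2}$ in absolute value. As $X$ is continuous, $\pi_n\geq cn^{-1/2}$. We may thus assume $rH<\frac12$, and in particular $H<\frac14$.

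Let $\widehat X_n$ be the scheme with the truncated innovations~$\widehat Z$, and let $\psi$ be the cumulant generating function of~$\widehat\zeta_1$. Since $\EE[X_1]=-v_0/2$,
\[
\EE[\widehat X_n(1)]-\EE[X_1]=-\frac{v_0}{2n}\sum_{k=2}^n\big(\E^{\Theta_k}-1\big),\qquad\Theta_k:=\sum_{\ell<k}\Big(\psi(\nu w_\ell)-\frac{\nu^2}2\int_{t_{\ell-1}}^{t_\ell}g^2\Big).
\]
For $|u|\leq Cn^{-H}$ the variable $u\widehat\zeta_1$ is bounded, so every derivative of~$\psi$ is bounded on this range, uniformly in~$n$.

For~(M), let $\kappa\neq0$ be the $r$-th cumulant of~$\zeta_1$. Taylor's formula gives
\[
\Theta_k=\Big(\frac{\kappa\nu^r}{r!}+O(n^{-H})\Big)\sum_{\ell<k}w_\ell^r+O(n^{-1}),\qquad\sum_{\ell<k}w_\ell^r\geq w_1^r=cn^{-rH}.
\]
For (R) and~(L) we have $w_\ell^2\leq\int_{t_{\ell-1}}^{t_\ell}g^2$, by Jensen's inequality and by monotonicity respectively, with a gap $cn^{-2H}$ at $\ell=1$. Hence $\Theta_k\leq-cn^{-2H}+C\sum_\ell w_\ell^3$, and the last sum is $o(n^{-2H})$ by~\eqref{eq:RowPower}.

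In all cases the~$\Theta_k$ have a common sign and $|\Theta_k|\geq cn^{-rH}$, so that
\[
\big|\EE[\widehat X_n(1)]-\EE[X_1]\big|\geq cn^{-rH}.
\]
On the other hand, put $\pi:=2\pi_n+Cn^{-1/2}$. By Strassen's theorem and the truncation estimate, there is a coupling with $\PP(|\widehat X_n(1)-X_1|>\pi)\leq\pi$. Both variables are bounded in every~$L^p$, so H\"older's inequality gives $cn^{-rH}\leq\pi+C_p\pi^{1-1/p}$. Letting $p$ grow yields $\pi_n\geq n^{-rH-o(1)}$.
\end{proof}

\section{Tail conditions and proof of Theorem~\ref{thm:Tails}}\label{sec:Tails}

We return to the notation of Section~\ref{sec:Models}.

\subsection{Sufficiency}\label{sec:Suff}
Let $B_n(t):=n^{-1/2}\sum_{k\leq nt}\xi_k$. We use two consequences of Donsker's theorem and of the results of Kurtz and Protter~\cite[Theorems 5.4 and 2.2]{KP91}. Both need only finite variance.
\begin{itemize}
\item Under Assumption~\ref{ass:General}, the Euler scheme satisfies $(Y_n,B_n)\Rightarrow(Y,B)$.
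\item If $V_n\geq0$ is adapted and $(V_n,B_n)\Rightarrow(V,B)$ in $\Cc^0\times\Dd$, then the sums~\eqref{eq:Xn} converge weakly to~$X$. This is also the last step of the argument in~\cite{HJMS}.
\end{itemize}
It is therefore enough to prove that $(U_n,B_n)\Rightarrow(U,B)$ in $\Cc^\lambda\times\Dd$. For $H>\frac12$ and $\lambda\leq H-\frac12$ this holds without further conditions, since $U_n(t)=\int_0^tg'(t-s)(Y_n(s)-Y_0)\,\D s$ defines a bounded operator from $\Cc^0$ to~$\Cc^{H-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:Tails}\textup{(i)}]
Let $\chi$ be smooth, equal to~$1$ on $[0,\frac12]$ and to~$0$ on $[1,\infty)$. For $h\in(0,1)$ put $g_h:=g\,\chi(\cdot/h)$, extended by zero to negative times. Split $U_n=U_n^h+R_n^h$ according to the kernels $g-g_h$ and~$g_h$, and likewise $U=U^h+R^h$. After integration by parts, $U_n^h$ is the image of~$Y_n$ under a bounded operator from $\Cc^0$ to~$\Cc^1$. Hence $(U_n^h,B_n)\Rightarrow(U^h,B)$. All these processes lie in the closure of $\Cc^1$ in~$\Cc^\lambda$, which is separable. By~\cite[Theorem 3.2]{Billingsley}, it suffices to show that $\|R_n^h\|_{\Cc^\lambda}$ and $\|R^h\|_{\Cc^\lambda}$ tend to zero in probability as $n\to\infty$ and then $h\to0$.

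By tightness of~$(Y_n)$ and stopping, we may take $a$ and~$b$ bounded. Let $\beta:=H-\lambda$, and fix $q>1/\beta$ with $q(\frac12-H)>1$. Condition~\eqref{eq:Tail} gives
\[
n\,\PP(|\zeta_1|>n^\beta)\to0,\qquad\EE\big[\zeta_1;|\zeta_1|\leq n^\beta\big]=o(n^{\beta-1}),\qquad\EE\big[|\zeta_1|^q;|\zeta_1|\leq n^\beta\big]=o(n^{q\beta-1}).
\]
We may thus truncate the~$\zeta_j$ at~$n^\beta$ and recentre them. Since $\beta<\frac12$, the recentring only adds a bounded drift.

By~\eqref{eq:g}, the $L^2$ norm of $g_h(t-\cdot)-g_h(s-\cdot)$ is at most $C(h\wedge|t-s|)^H$. This bounds the drift part of $R_n^h(t)-R_n^h(s)$. It also bounds the $\ell^2$ norm of the weights
\[
k_j:=\sqrt n\int_{t_{j-1}}^{t_j}\big(g_h(t-u)-g_h(s-u)\big)\D u
\]
in its martingale part. As $\sum_\ell\ell^{q(H-1/2)}<\infty$, we further have $|k|_q\leq\min(Cn^{-H},|k|_2)$. Rosenthal's inequality for martingales yields, uniformly in $s,t$,
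\[
\|R_n^h(t)-R_n^h(s)\|_{L^q}\leq C(h\wedge|t-s|)^H+o(n^{\beta-1/q})\,(n^{-1}\wedge|t-s|)^H.
\]
A continuous function~$R$ with $R(0)=0$ satisfies the chaining bound
\[
\|R\|_{\Cc^\lambda}\leq C\sum_{i\geq0}2^{i\lambda}\max_{k<2^i}\big|R((k+1)2^{-i})-R(k2^{-i})\big|.
\]
Since $\sum_i2^{i(\lambda+1/q)}(u\wedge2^{-i})^H\leq Cu^{\beta-1/q}$ for $u\in(0,1)$, the $L^q$ norm of $\|R_n^h\|_{\Cc^\lambda}$ is at most $Ch^{\beta-1/q}+o(1)$. The same argument, with the Burkholder--Davis--Gundy inequality, applies to~$R^h$.
\end{proof}

For the rough Bergomi model, note that $w_1$ is a constant multiple of~$n^{-H}$. Also, \eqref{eq:TailrB} is equivalent to
\begin{equation}\label{eq:TailrB2}
n\,\PP(\zeta_1>Rn^H\log n)\to0
\end{equation}
for one, and then for every, $R>0$.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:Tails}\textup{(iii)}]
Let $\widehat\zeta_j:=\zeta_j\wedge Rn^H\log n$ and $\Omega_n:=\{\widehat\zeta_j=\zeta_j\text{ for all }j\leq n\}$, so that $\PP(\Omega_n)\to1$. Write $2\nu w_1=C_1n^{-H}$. Using $\EE[\widehat\zeta_1]\leq0$ and $\E^y\leq1+y+y^2\E^{y^+}$, we get for $0\leq u\leq C_1n^{-H}$
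\[
\EE\big[\E^{u\widehat\zeta_1}\big]\leq1+u^2\big(\E^{C_1}+n^{C_1R}\,\EE[\zeta_1^2;\zeta_1>n^H]\big).
\]
By~\eqref{eq:TailrB}, $\zeta_1^+$ has a moment of order larger than~$2$, so the right-hand side is at most $1+Cu^2$ if $R$ is small. As $0\leq w_\ell\leq w_1$ and $\sum_\ell w_\ell^2\leq C$, it follows that $\EE[V_n(t_k)^2;\Omega_n]\leq C$.

Let $X_n^h$ and $X^h$ be the log-prices with volatilities $\sigma^h(t,U_n^h(t))$ and $\sigma^h(t,U^h_t)$, where $\sigma^h:=\sigma\wedge h^{-H/2}$. As $(U_n^h,B_n)\Rightarrow(U^h,B)$ under finite variance alone, $X_n^h\Rightarrow X^h$. The function~$\sigma^h$ is $Ch^{-H/2}$-Lipschitz in its second variable, and $\EE[R_n^h(t)^2]\leq Ch^{2H}$. Together with the bound on~$V_n$, this gives
\[
\EE\Big[\frac1n\sum_{k<n}\big|\sigma(t_k,U_n(t_k))-\sigma^h(t_k,U_n^h(t_k))\big|^2;\Omega_n\Big]\leq Ch^H.
\]
Apply Lenglart's inequality to the martingale part and the Cauchy--Schwarz inequality to the drift. We find that $\|X_n-X_n^h\|_\infty\to0$ in probability as $n\to\infty$ and then $h\to0$. Likewise $X^h\to X$, and hence $X_n\Rightarrow X$.
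\end{proof}

\subsection{Necessity}
We need two observations, valid in Examples~\ref{ex:rB} and~\ref{ex:Max}.

First, a large innovation produces a spike of~$U_n$. Indeed, $U_n(t_j)-w_1\zeta_j$ is centred, independent of~$\zeta_j$ and has bounded variance. Let $\mathcal A\subset\RR$ with $p:=\PP(\zeta_1\in\mathcal A)>0$, and let $N:=\lfloor\frac n2\wedge\frac1p\rfloor$. By Chebyshev's inequality, for a large constant~$C_0$,
\begin{equation}\label{eq:Spike}
\PP\big(\exists j\leq\tfrac n2:\ \zeta_j\in\mathcal A,\ |U_n(t_j)-w_1\zeta_j|\leq C_0\big)\geq1-(1-p)^N-\frac{Np}4\geq c\,(np\wedge1).
\end{equation}

Second, a large integrated variance drives the log-price down. For fixed~$k$, write $X_n(1)-X_n(t_k)=M-Q/2$, where $M$ is the martingale part and $Q$ its predictable quadratic variation. Split $\{Q\geq R\}$ into the events $\{2^iR\leq Q<2^{i+1}R\}$. On each of them, stop the martingale before its predictable variation reaches $2^{i+1}R$ and use Chebyshev's inequality. This gives
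\begin{equation}\label{eq:Drift}
\PP\big(Q\geq R,\ X_n(1)-X_n(t_k)>-Q/4\ \big|\ Z_1,\dots,Z_k\big)\leq C/R.
\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:Tails}]
Consider Example~\ref{ex:Max} and suppose that~\eqref{eq:Tail} fails for $\lambda=0$. There is then $c>0$ such that, for each $R\geq1$, $n\PP(|\zeta_1|>Rn^H)\geq cR^{-1/H}$ for infinitely many~$n$. For large~$R$ and these~$n$, \eqref{eq:Spike} shows that $\max_{j\leq n/2}|U_n(t_j)|\geq cR$ with probability at least~$cR^{-1/H}$. This event is determined by the first $k=\lfloor n/2\rfloor$ innovations, and it forces $Q\geq cR$. If $X_n\Rightarrow X$, then~\eqref{eq:Drift} and the portmanteau theorem give
\[
\PP(X_1-X_{1/2}\leq-cR)\geq cR^{-1/H}\qquad\text{for all large }R.
\]
This is impossible: $\|U\|_\infty$ has Gaussian tails, so $X_1-X_{1/2}$ has moments of all orders. Together with~(i), this proves~(ii).

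In the rough Bergomi model, suppose that~\eqref{eq:TailrB} fails, and choose $R$ with $\nu w_1Rn^H=2$. As~\eqref{eq:TailrB2} fails, \eqref{eq:Spike} shows that along a subsequence $\max_{j\leq n/2}V_n(t_j)\geq cn^2$ with probability at least~$c$. On this event $Q\geq cn$, for $k=0$. By~\eqref{eq:Drift}, $(X_n(1))_n$ is not tight, which proves the necessity in~(iii).
\end{proof}

\section{Applications}\label{sec:Appl}

\subsection{Path-dependent options}
The coupling in Theorem~\ref{thm:Main}(i) immediately gives the following bound.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:Main}, for each $\eps>0$ there is $C>0$ such that
\[
\big|\EE[F(X_n)]-\EE[F(X)]\big|\leq Cn^{-\gamma+\eps}
\]
for all measurable $F:\Dd\to[-1,1]$ that are $1$-Lipschitz for the uniform norm.
\end{corollary}

Up to a constant factor, this covers European, Asian and fixed-strike lookback Puts on~$\E^X$.

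\subsection{Binomial and multinomial trees}
Suppose that $\zeta_j$ takes $N\geq2$ values and that $\xi_j=\rho\zeta_j+\sqrt{1-\rho^2}\,\zeta_j^\perp$, with $\zeta_j^\perp$ an independent symmetric sign. The scheme is then a tree with $2N$ branches at each node. The trees of~\cite{HJMS} have $N=2$.

\begin{corollary}
In the rough Bergomi model with $|\rho|<1$, the best L\'evy--Prokhorov exponent among such trees with weights~\textup{(M)} is $\min(2NH,\frac12)$. It is attained by the $N$-point Gauss--Hermite law. With weights \textup{(R)} or~\textup{(L)}, the exponent is $\min(2H,\frac12)$ for every~$N$.
\end{corollary}
\begin{proof}
The Gauss--Hermite law matches the Gaussian moments up to order $2N-1$. No law with $N$ atoms matches them up to order~$2N$, because the square of the monic polynomial of degree~$N$ vanishing at its atoms has mean zero. The largest possible~$r$ is thus~$2N$, and Theorem~\ref{thm:Main}(ii) applies.
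\end{proof}

The Brownian exponent~$\frac12$ is therefore attainable exactly when $N\geq1/(4H)$. With moment-matched weights, symmetric binomial volatility innovations reach it if and only if $H\geq\frac18$. Trinomial innovations, equal to $0,\pm\sqrt3$ with probabilities $\frac23,\frac16,\frac16$, reach it if and only if $H\geq\frac1{12}$.

\end{document}
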